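\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\E}{{\mathbb E}}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\bad}{bad}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\qed}{$\square$}

\title{The dense phase of a vortex filament}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a closed, weakly self-avoiding vortex filament on $\Z^3$, weighted by the full kinetic energy of the flow it induces. For every positive temperature and sufficiently weak self-avoidance we prove that a filament of $N$ steps folds into a droplet of positive density, whose diameter is $N^{1/3}$ up to a power of $\log N$. This is the space filling behaviour predicted by Chorin. We also prove that the free energy has a surface term of exact order $N^{2/3}$.
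\end{abstract}

\section{Introduction}

A recurrent picture of 3-D turbulence represents the vorticity as a tangle of thin tubes. A.~Chorin proposed to study one such tube by equilibrium statistical mechanics, see \cite{Ch1}, \cite{Ch2}, \cite{CA}. The tube is a self-avoiding lattice walk of $N$ steps with weight $e^{-\beta H}$, where $H$ is the kinetic energy of the induced flow. From Monte Carlo computations and heuristic arguments he obtained three regimes. At negative temperature the filament is essentially straight. At infinite temperature it is a polymer, the state which he relates to the Kolmogorov spectrum. At positive temperature it folds until it fills a region of space, so that its size should be of order $N^{1/3}$.

The rigorous theory has mostly dealt with the construction of the ensembles. P.L.~Lions and A.~Majda \cite{LM} obtain a mean field theory for nearly parallel filaments, which cannot fold. F.~Flandoli \cite{Fl} defines the energy of a Brownian filament with a cross section. Flandoli and M.~Gubinelli \cite{FG} write this energy as a positive quadratic form and construct the Gibbs measure of a filament of given length. Limits of infinite length for related double stochastic integrals are studied in \cite{GL} and \cite{BH}, with a confining potential and an interaction that decays along the path. These works do not determine the shape of a long filament.

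Chorin's prediction is also an instance of a well known problem on polymers. A chain with both repulsion and attraction should have a collapsed phase of finite density, with size $N^{1/d}$ and a term of order $N^{(d-1)/d}$ in the free energy, see \cite{OPB}, \cite{HK}, \cite{BSW}. This has been proved for partially directed walks in the plane \cite{CNP}. Confinement is also known for purely attractive models, where the density diverges and the exponent is different \cite{Bo}, \cite{DFSX}. We know of no earlier proof of the exponent $1/3$ for a self-repelling walk on $\Z^3$.

In this paper we prove the prediction for weakly self-avoiding filaments. We keep the whole Biot--Savart energy, with the lattice spacing in the role of the cross section, and give a closed walk the weight
\[
6^{-N}\exp\Big(-\beta H-\lambda\sum_x n_x^2\Big),
\]
where $n_x$ is the number of visits to $x$. For every $\beta>0$ and every sufficiently small $\lambda>0$, both fixed as $N\to\infty$, we show that with high probability
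\[
cN^{1/3}\le \diam X\le N^{1/3}(\log N)^{60}.
\]
Moreover all but $O(N^{2/3})$ of the steps are spent in a densely visited set of volume of order $N$ and surface of order $N^{2/3}$. Finally, there is $\mu>0$ such that the partition function satisfies
\[
e^{-\mu N-CN^{2/3}}\le Z_N\le e^{-\mu N-cN^{2/3}}.
\]

Both terms of the Hamiltonian are positive quadratic forms, and the attraction is entropic. The strands of the filament must screen each other, and the entropy lost per step is smaller where the density is higher. This is the counterpart, for one filament, of the fluctuation induced attraction found by Halperin, Lubensky and Ma in superconductors \cite{HLM}.

The main difficulty is that we know $\mu$ only approximately, while the geometry is decided by terms of order $N^{2/3}$ and $N^{1/3}$. We therefore transplant the interior of a droplet into a much larger, almost optimal filament. Optimality bounds the free energy of the interior with an error carried by its boundary. The coarse graining around this step is in the spirit of the Peierls argument for Kac potentials \cite{LMP}. The long range of the energy is handled by placing a screening sheet of vorticity on every cut.

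Sections 2 and 3 contain the model, the statement and the relevant scales. The proof occupies Sections 4--7. The last section discusses what remains open.

\section{The vortex filaments}

\subsection{Closed walks and their energy}

A \emph{filament} of (even) length $N\ge2$ is a nearest neighbour path $X=(X_0,\dots,X_N)$ in $\Z^3$ with $X_N=X_0$. We call $X_0$ its \emph{root}. Let $n_{xy}$ be the number of steps from $x$ to $y$, and $n_x=\sum_yn_{xy}$. The vorticity $\xi_{xy}=n_{xy}-n_{yx}$ is integer valued and divergence free. Distances are in the supremum norm unless otherwise stated.

We call \emph{cells} the unit cubes of the lattice and \emph{plaquettes} their faces. A velocity field assigns a real number $u_p$ to every oriented plaquette, and changes sign with the orientation. The value of $\rot u$ on an edge is the circulation of $u$ through the four plaquettes containing the edge. For a function $\psi$ on cells, $d\psi$ denotes its increments across plaquettes.

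\begin{definition}
A \emph{flow} is a pair $(X,u)$, where $X$ is a filament and $u$ is a square summable velocity field with $\rot u=\xi$. Its energy density and the energy of the filament are
\[
h_x\equiv\frac18\sum_{p\ni x}u_p^2,\qquad H(X)\equiv\min_u\sum_xh_x=\min_u\frac12\sum_pu_p^2 .
\]
\end{definition}

If $G(x)\sim1/(4\pi|x|_2)$ is the Green function of the lattice Laplacian, then
\[
H=\frac12\sum_{i=1}^3\sum_{x,y}G(x-y)\,\xi_{x,x+e_i}\,\xi_{y,y+e_i},
\]
which is the lattice form of the energy in \cite{Ch2} and \cite{FG}. Every flow satisfies
\begin{equation}\label{xih}
|\xi_{xy}|\le\xi_{xy}^2\le32h_x .
\end{equation}
Notice also that $\rot u$ is integer valued if and only if $u=d\varphi$ modulo $1$ for some function $\varphi$ from cells to $\mathbb{R}/\Z$. We call $\varphi$ the \emph{phase} of $u$.

\subsection{The Gibbs ensemble}

On the filaments of length $N$ rooted at $0$ consider the probability
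\[
\PP_N(X)=\frac1{Z_N}6^{-N}\exp\Big(-\beta H(X)-\lambda\sum_xn_x^2\Big).
\]

\begin{theorem}\label{main}
For every $\beta>0$ there is $\lambda_0>0$ with the following property. If $0<\lambda\le\lambda_0$, there are $\mu,c,C>0$ such that, for all large even $N$:
\begin{enumerate}
\item[(a)] $e^{-\mu N-CN^{2/3}}\le Z_N\le e^{-\mu N-cN^{2/3}}$.
\item[(b)] With probability at least $1-e^{-N^{2/3}}$ there is a set $\Omega\subset\Z^3$, with $cN\le|\Omega|\le CN$ and at most $CN^{2/3}$ boundary edges, such that $X$ visits at least nine tenths of the sites of $\Omega$ and $\sum_{x\notin\Omega}n_x\le CN^{2/3}$.
\item[(c)] With probability at least $1-e^{-N^{1/3}}$,
\[
cN^{1/3}\le\diam X\le N^{1/3}(\log N)^{60}.
\]
\end{enumerate}
Moreover $\mu\sim\sqrt{2\lambda\log(1/\lambda)}$ as $\lambda\to0$.
\end{theorem}

The lower bound in (c) is elementary. A walk which runs along a segment and back has $H=0$ and $n_x\le2$, so $Z_N\ge e^{-CN}$. The mean of $\exp(\beta H+\lambda\sum n_x^2)$ under $\PP_N$ is at most $1/Z_N$. Hence
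\begin{equation}\label{crude}
H+\sum_xn_x^2\le CN
\end{equation}
with probability at least $1-e^{-N}$. On this event at least $N/C$ sites are visited, by the Cauchy--Schwarz inequality.

\subsection{Exit words and entropy}

Let $\sigma_x$ be the word of length $n_x$ listing the directions of the successive exits from $x$, and $\sigma_U=(\sigma_x)_{x\in U}$. The \emph{arrow} at a visited site other than the root is its last exit. We use the correspondence of \cite{AB}: a finitely supported family of words with $n_o\ge1$ comes from a filament rooted at $o$ if and only if $n_{xy}-n_{yx}$ is divergence free and the arrows lead from every visited site to $o$. The filament is then unique.

Given a real number $\mu$, set
\[
a(n)\equiv(\log6-\mu)n+\lambda n^2,\qquad w(X,u)\equiv e^{-\sum_x(a(n_x)+\beta h_x)},\qquad W_N\equiv e^{\mu N}Z_N .
\]
A \emph{random flow} will always have a deterministic root and $\E\sum(n_x^2+h_x)<\infty$. Its length may be random. With $\Ent$ the Shannon entropy, define
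\[
\Phi_U\equiv\Ent(\sigma_U)-\E\sum_{x\in U}\big(a(n_x)+\beta h_x\big),\qquad\Phi\equiv\Phi_{\Z^3}.
\]
The functional $\Phi_U$ is concave in the law and subadditive over disjoint sets. If a velocity is chosen for each filament in a finite family with a common root, then $\log\sum w$ is the maximum of $\Phi$ over the laws on that family. The same variational principle at one site gives
\begin{equation}\label{triv}
\Phi_U\le|U|\log\sum_{n\ge0}e^{\mu n-\lambda n^2}.
\end{equation}
Finally, if a finite family of subsets $U_z\subset U$ covers every site of $U$ exactly $k$ times, Shearer's inequality \cite{CGFS} states that $\sum_z\Ent(\sigma_{U_z})\ge k\Ent(\sigma_U)$. Hence
\begin{equation}\label{shearer}
\sum_z\Phi_{U_z}\ge k\,\Phi_U .
\end{equation}

\section{Scaling analysis}

We begin with a formal computation, which serves only to explain the definitions. Where a random walk makes $n$ visits per site, its vorticity is of order $\sqrt n$. There are two independent components of the vorticity per site. The Gibbs weight keeps them of order one, an event of probability about $1/n$. A site thus costs $\lambda n^2+\log n$, and the cost per step is least near the solution of $\lambda n^2=\log n$. Variations of the density cost about $|\nabla\sqrt n|^2$, which fixes the width of an interface.

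Accordingly, let $\rho$ be the large solution of $\lambda\rho^2=\log\rho$, and put
\[
\Lambda\equiv\log\rho,\qquad L\equiv\big\lceil\sqrt{\rho/\Lambda}\,\big\rceil,\qquad\mu=(2+\theta)\Lambda/\rho,\qquad|\theta|\le\Lambda^{-1/2}.
\]
The value of $\theta$ is chosen in Section 5. Any such choice gives the asymptotics of $\mu$ in Theorem~\ref{main}. We have
\begin{equation}\label{pot}
-2\Lambda(1-n/\rho)^2-1\le\mu n-\lambda n^2-(1+\theta)\Lambda\le-\tfrac12\Lambda(1-n/\rho)^2+1 .
\end{equation}
From now on $\lambda$ is sufficiently small. Until the end of the proof of Theorem~\ref{peierls}, the constants $c,C$ depend only on $\beta$, while $C_\lambda$ may depend on all the fixed parameters.

A site is \emph{high} if $n_x\ge\rho/\Lambda^2$. For a flow define
\begin{align*}
q_x&\equiv\sum_{y\sim x}\big(\sqrt{6n_{xy}}-\sqrt{n_x}\big)^2,\\
f_x&\equiv q_x+h_x+\Lambda(1-n_x/\rho)^2,\\
g_x&\equiv q_x+h_x+1_{\{n_x\ge1\}}+\Lambda(1-n_x/\rho)^2\,1_{\{x\text{ high}\}} .
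\end{align*}
Thus $f$ measures the distance from the dense state, while $g$ is small both in the dense state and in the vacuum. By (\ref{xih}), for neighbouring sites,
\begin{equation}\label{grad}
(\sqrt{n_x}-\sqrt{n_y})^2\le C(q_x+q_y+h_x).
\end{equation}
Also $n_x^2+h_x\le C_\lambda g_x$.

The \emph{blocks} are the sets $Lz+\{0,\dots,L-1\}^3$, $z\in\Z^3$. Each block \emph{touches} $26$ others, and $3B$ is the cube formed by $B$ and these. For a union of blocks $U$ we write $|U|$ for the number of sites, $\|U\|$ for the number of blocks, and $\partial U$ for the union of the blocks outside $U$ which touch it. We call $U$ \emph{linked} if it is connected through touching blocks, and reserve the word \emph{connected} for common faces.

We shall use the following fact, see \cite{Ti}:
\begin{equation}\label{timar}
\text{if $U$ is linked and $A$ is a component of $U^c$, then $A\cap\partial U$ is connected.}
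\end{equation}
Indeed $A$ and $A^c\cup\partial U$ are connected, every elementary square of blocks lies in one of them, and these squares generate all cycles.

A block $B$ is \emph{good} if $\sum_Bf_x\le\Lambda L^3/100$, and \emph{bad} otherwise. In a good block at least $98\%$ of the sites have $n_x\ge\rho/4$. We write $\bad(U)$ for the number of bad blocks in $U$.

\begin{lemma}\label{blocks}
(i) If $B$ is good, then $\sum_Bf_x\le C\sum_Bg_x$ and $\sum_Bg_x\le\Lambda L^3$.

(ii) If $B$ is good and touches a bad block, then $\sum_{3B}g_x\ge c\Lambda L^3$.

(iii) A bad block $B$ contains at most $C\Lambda^{-1}\sum_Bg_x$ high sites.
\end{lemma}

PROOF. Let $A$ be $B$ or $3B$. A function $v$ which vanishes on half of $B$ satisfies the Poincar\'e inequality $\sum_Av^2\le CL^2\sum_A|\nabla v|^2$. Suppose that $n_x\ge\rho/16$ on half of $B$, and take $v=(\sqrt\rho/4-\sqrt n)_+$. By (\ref{grad}), at most $C\Lambda^{-1}\sum_Ag$ sites of $A$ are not high. Therefore $\sum_Af\le C\sum_Ag$. Together with $g\le f+1$, this gives (i), (ii), and (iii) in this case. In the opposite case take $v=(\sqrt n-\sqrt\rho/4)_+$. It shows that at most $C\Lambda^{-1}\sum_Bg$ sites of $B$ have $n_x\ge\rho/4$. The other high sites have $g_x\ge\Lambda/2$. \qed

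\section{Exponential bound}

The next theorem makes the cost $\log n$ rigorous. It also gives a positive cost to the sites which are visited only a few times.

\begin{theorem}\label{apriori}
Let $\Omega$ be a finite union of blocks, possibly empty, and $\Omega^+$ the set of sites within distance $10$ of it. Let $V^*$ be the number of high sites outside $\Omega^+$. For every random flow of deterministic length $N$,
\[
\Phi\le\Phi_\Omega-c\E\sum_{x\notin\Omega^+}g_x+(\theta\Lambda+C\log\Lambda)\E V^*+C\Lambda L^2\|\partial\Omega\|+C .
\]
\end{theorem}

PROOF. Given $\sigma_\Omega$, let $P$ be the law of the $N$-step walk from the root which obeys the words $\sigma_x$ in $\Omega$ as long as they last, and otherwise moves uniformly. Let $\R$ be the relative entropy with respect to $P$ of the conditional law of $X$, averaged over $\sigma_\Omega$. Since $P(X)=6^{-\sum_{x\notin\Omega}n_x}$,
\begin{equation}\label{split}
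\Phi=\Phi_\Omega-\R+\E\sum_{x\notin\Omega}(\mu n_x-\lambda n_x^2-\beta h_x).
\end{equation}
We bound $\R$ from below by the entropy inequality: a relative entropy with respect to $P$ is at least $\E Y-\log P[e^Y]$, for any $Y$.

For $x\notin\Omega^+$ and $i=1,2$ consider the plaquette $p$ with vertices $x$, $x+e_i$, $x+e_i+e_3$, $x+e_3$, oriented in this order. In this proof $p$ runs over these plaquettes only, and we write $n(p)=n_x$, $\xi(p)=\xi_{x,x+e_i}$. The $k$-th segment of the path is $(X_{4k},\dots,X_{4k+4})$. It is a \emph{turn} around $p$ if it goes once around $p$. Let $m_p$ be the number of such turns and $s_p$ the sum of their signs.

Reversing a turn changes neither $P(X)$ nor any $n_x$. Let $\mathcal U$ be the path with the signs of the turns forgotten. Under $P$, given $\mathcal U$, the signs are independent and uniform. By the chain rule $\R=\R_0+\R_1$, where $\R_0$ is the relative entropy of $\mathcal U$ and $\R_1$ is the conditional relative entropy of the signs.

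\emph{The signs.} Put $b=\beta/128$ and $\chi(m)=\log\log(m+20)$. If $s$ is a sum of $m\ge1$ fair signs, then for $c$ small and every integer $j$,
\begin{equation}\label{binom}
P\big[e^{-b(j+s)^2+cs^2/m}\big]\le\min(e^{-c},Cm^{-1/2}).
\end{equation}
The second bound follows from $P(s=k)\le Cm^{-1/2}e^{-k^2/4m}$. The first is then needed only for bounded $m$, where it follows from $P(s=-j)\le1/2$.

Now $\xi(p)-s_p+s_{p-e_3}$ is a function of $\mathcal U$, with $s=0$ on plaquettes not under consideration. We can thus apply (\ref{binom}) successively to the plaquettes with $m_p\ge1$, in decreasing order of height. The entropy inequality gives
\begin{equation}\label{signs}
\begin{split}
\R_1+b\E\sum_p\xi(p)^2\ge{}&c\E\sum_{m_p\ge1}\Big(\chi(m_p)+\frac{s_p^2}{m_p}\Big)\\
&+\Big(\frac\Lambda2-C\log\Lambda\Big)\E\#\{p:m_p\ge\rho/\Lambda^3\}.
\end{split}
\end{equation}
Set
\[
A\equiv1+\R_0+\E\sum_{m_p\ge1}\big(\chi(m_p)+s_p^2/m_p\big).
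\]
Let $V$ be the number of visited sites outside $\Omega^+$, let $\kappa=6^{-9}$, and $d_p=(\kappa n(p)/4-m_p)_+$. We claim that
\begin{equation}\label{three}
\E V+\E\sum_pd_p+\E\sum_{x\notin\Omega^+}q_x\le CA .
\end{equation}

\emph{The number of turns.} Say that $k<N/4$ is an approach to $p$ if $|X_{4k}-x|_1\le3$, where $x$ is the base point of $p$. There are at least $n(p)/4$ approaches. At an approach the walk can reach a vertex of $p$ in exactly four steps without meeting $\Omega$. So, if $4k+8\le N$, segment $k+1$ is a turn around $p$ with conditional probability at least $6^{-8}$.

Let $\alpha_{k,p}\in\{0,1\}$ depend on the path up to time $4k$ and vanish unless $k$ is an approach to $p$. Let $I_k$ be the indicator that segment $k+1$ is a turn around some $p$ with $\alpha_{k,p}=1$. For $4k+8\le N$, the variable $\exp(2\kappa\sum_p\alpha_{k,p}-2I_k)$ has conditional mean at most one and is known at time $4k+8$. We multiply over even and odd $k$ separately and use the Cauchy--Schwarz inequality. The last two values of $k$ contribute a bounded factor, so
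\begin{equation}\label{turns}
P\Big[\exp\Big(\kappa\sum_{k,p}\alpha_{k,p}-\sum_kI_k\Big)\Big]\le C .
\end{equation}

First take $\alpha_{k,p}=1$ only at the first approach to $p$. Then $\sum I_k\le\#\{p:m_p\ge1\}$, and we get $\kappa\E V\le\R_0+C+\E\#\{p:m_p\ge1\}\le CA$.

Next toss a fair coin for each $p$, and let $\alpha_{k,p}$ be its value at all approaches. Averaging (\ref{turns}) over the coins gives
\[
P\Big[\prod_p\tfrac12\big(1+e^{\kappa n(p)/4-m_p}\big)\Big]\le C .
\]
The factors with $n(p)=0$ equal one. Hence $\E\sum d_p\le\R_0+C+2\E V\le CA$.

\emph{The exit counts.} We use the method of mixtures \cite{Ro}. For $x\notin\Omega^+$, $y\sim x$ and real $t$, the expression $\exp(t(n_{xy}-n_x/6)-t^2n_x/8)$, evaluated along the path, is a $P$-supermartingale by Hoeffding's lemma. Average it over $y$ and over a centred Gaussian $t$ of variance $2^{-j}$, where $j\ge0$ has probability proportional to $(1+j)^{-2}$. Call the result $M_x$.

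It equals one if $n_x=0$. Otherwise we keep the term with $2^j\le n_x<2^{j+1}$ and use $q_x\le36\sum_y(n_{xy}-n_x/6)^2/n_x$, obtaining $\log M_x\ge cq_x-C\chi(n_x)$. Only one factor changes at each step, so $P[\prod M_x]\le1$.

Let $\bar q_x$ be the value of $q_x$ after the signs of the turns have been resampled uniformly. The resampled path has relative entropy $\R_0$. Summing over the visited sites outside $\Omega^+$, we obtain
\[
c\E\sum\bar q_x\le\R_0+C\E\sum\chi(n_x)\le CA,
\]
where the last step uses $n(p)\le4(m_p+d_p)/\kappa$.

To return to $q_x$, let $n^0_{xy}$ be the mean of $n_{xy}$ under the resampling. Then $|n_{xy}-n^0_{xy}|\le\frac12\sum|s_p|$ and $n^0_{xy}\ge\frac12\sum m_p$, with sums over the $p$ containing the edge. Hence $(\sqrt{n_{xy}}-\sqrt{n^0_{xy}})^2\le C\sum s_p^2/m_p$. Since $q_x$ is convex in the $n_{xy}$ at fixed $n_x$,
\[
q_x\le2\E[\bar q_x\mid\mathcal U]+C\sum_{p\ni x,\ m_p\ge1}s_p^2/m_p .
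\]
This proves (\ref{three}).

\emph{Conclusion.} Each high site outside $\Omega^+$ is the base of two plaquettes. For each of them either $m_p\ge\rho/\Lambda^3$ or $d_p\ge\Lambda^2$. From (\ref{xih}), (\ref{signs}) and (\ref{three}) we get, for $\Lambda$ large,
\[
\R+\frac\beta2\E\sum_{x\notin\Omega^+}h_x\ge c\E\Big[V+\sum_{x\notin\Omega^+}q_x\Big]+(\Lambda-C\log\Lambda)\E V^*-C .
\]
Insert this in (\ref{split}). At the high sites outside $\Omega^+$ use (\ref{pot}), and at the other visited sites outside $\Omega^+$ use $\mu n_x\le3/\Lambda$. The set $\Omega^+\setminus\Omega$ has at most $CL^2\|\partial\Omega\|$ sites, and there $\mu n_x-\lambda n_x^2\le2\Lambda$. The proof is complete. \qed

\section{Definition of the free energy}

\subsection{Gluing of filaments}

Let $Q=Q_M$ be a cube of $M^3$ blocks, $o$ a fixed corner site of $Q$, and $Q^\circ$ the cube without its outer layer of blocks.

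\begin{lemma}\label{glue}
Let $U_1,\dots,U_k\subset Q^\circ$ be disjoint unions of blocks, no two of which touch, and $\Gamma=Q\setminus\bigcup U_i$. Let $(X^i,u^i)$ be independent random flows, with the root of $X^i$ outside $U_i$. Call a step allowed if both its ends are in $\Gamma$, or if it is an arrow of some $X^i$ with an end in $U_i$. Assume that almost surely $o$ can be reached from every site of $\Gamma$ by allowed steps.

Then there is a random flow, with filament in $Q$ and root $o$, which has on each $U_i$ the same $\sigma_x$ and $h_x$ as $(X^i,u^i)$, and satisfies
\[
\Phi\ge\sum_i\Big(\Phi^i_{U_i}-C\E\sum_{x\in\partial U_i}f^i_x\Big)+(\theta\Lambda-C)|\Gamma|-C_\lambda M^2 .
\]
If $k=0$, all the blocks of $Q^\circ$ are good for this flow.
\end{lemma}

PROOF. We work conditionally on the given flows. For $x\in\Gamma$ put
\[
F_x\equiv1+\sum_i\ \sum_{y\in\partial U_i,\ |y-x|\le1}f^i_y .
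\]

\emph{The velocity.} Let $\varphi$ be the phase of $u^i$ on the cells with a vertex in $U_i$, and zero on all other cells. Set $u=u^i$ on the plaquettes with a vertex in $U_i$. Elsewhere let $u$ be a representative of $d\varphi$ in $[-\frac12,\frac12]$. Then $\xi\equiv\rot u$ is integer valued and divergence free. It equals $\xi^i$ on the edges with an end in $U_i$, and it vanishes beyond distance one from $\bigcup U_i$. On $\Gamma$ we have $h_x\le F_x$.

\emph{The multiplicities.} Let $\zeta_i(x)=(1-3\,\mathrm{dist}(x,U_i)/L)_+$. These functions have disjoint supports. Define
\[
r_x\equiv\sqrt\rho+\sum_i\zeta_i(x)\Big(\sqrt{n^i_x}-\sqrt\rho\Big).
\]
On an edge with an end in $U_i$ keep both multiplicities of $X^i$. On edges not contained in $Q$ put zero. For an edge $e=\{z,z+e_j\}$ in $\Gamma$, let $k_e-\lceil r_z^2/6\rceil$ be uniform on $\{1,\dots,\lceil r_z\rceil+1\}$, independently of the other edges. Put $n_{xy}=k_e+(\xi_{xy})_+$ for its two orientations. Then $n_{xy}-n_{yx}=\xi_{xy}$ everywhere.

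Consider $x\in\Gamma$ with all its neighbours in $Q$. By (\ref{xih}), (\ref{grad}) and the inequality $(\sqrt n-\sqrt\rho)^2/L^2\le\Lambda(1-n/\rho)^2$, we have $(\sqrt{6n_{xy}}-r_x)^2\le CF_x$ for all $y\sim x$. Consequently
\begin{equation}\label{near}
(\sqrt{n_x}-r_x)^2+q_x\le CF_x .
\end{equation}
The construction also gives $n_x\le C\rho+C\rho\sqrt{F_x/\Lambda}$. We use this bound if $n_x>2C\rho$, and (\ref{near}) otherwise, to obtain
\begin{equation}\label{near2}
\Lambda(1-n_x/\rho)^2\le CF_x .
\end{equation}
For $k=0$ we have $F_x=1$, so the blocks of $Q^\circ$ are good.

\emph{The words.} On $U_i$ keep the words of $X^i$. Their arrows lead to $\Gamma$, since the root of $X^i$ is outside $U_i$. At $x\in\Gamma\setminus\{o\}$ choose as arrow the first step of a shortest allowed route to $o$. This step has positive multiplicity. On $\Gamma$ choose the words independently and uniformly among those with the prescribed multiplicities and arrows. The result is a filament rooted at $o$.

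For $x$ as in (\ref{near}), Stirling's formula gives
\[
6^{-n_x}\frac{n_x!}{\prod_yn_{xy}!}\ge c\,n_x^{-5/2}e^{-Cq_x}.
\]
Prescribing the arrow $x\to y$ multiplies the number of words by $n_{xy}/n_x$. This factor is at least $ce^{-Cq_x}$, since $n_{xy}<n_x/24$ implies $q_x\ge n_x/4$.

If the three sites $x+e_j$ belong to $\Gamma$, the corresponding $k_e$ have total entropy at least $3\log(1+r_x)$. By (\ref{pot}), (\ref{near}) and (\ref{near2}), the conditional entropy assigned to $x$, minus the mean of $a(n_x)+\beta h_x$, is then at least
\[
-2\log(1+r_x)+(1+\theta)\Lambda-CF_x\ge\theta\Lambda-CF_x .
\]
At most $C|\Gamma|/L$ sites lack one of the three edges. Each loses a further $C\Lambda+CF_x$, which is harmless since $\Lambda\le L$. Each site on the surface of $Q$ costs at most $C_\lambda$. Finally, the entropy of the new filament is at least $\sum_i\Ent(\sigma^i_{U_i})$ plus the conditional entropy of $\sigma_\Gamma$ given all the flows. \qed

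\subsection{The chemical potential}

Fix $\delta\in(0,1/100)$. Its value depends only on $\beta$ and is specified in Section 6, and $\lambda$ is small in terms of $\delta$. Define
\[
p(\mu)\equiv\limsup_{M\to\infty}M^{-3}\sup\Phi,
\]
where the supremum is over the random flows with filament in $Q_M$, root $o$ and
\begin{equation}\label{constraint}
\E\bad(Q_M)\le\delta M^3 .
\end{equation}
By (\ref{triv}) and the flow of Lemma~\ref{glue} with $k=0$, the function $p$ is finite on $\mathbb R$. It is convex, hence continuous. The same flow shows that $p>0$ for $\theta=\Lambda^{-1/2}$.

For an upper bound, apply Theorem~\ref{apriori} with $\Omega=\emptyset$, conditionally on the length. Since $\Ent(N)\le1+\log(1+\E N)$ and $N\le C_\lambda\sum g_x$, we get
\begin{equation}\label{free}
\Phi\le C_\lambda-c\E\sum_xg_x+(\theta\Lambda+C\log\Lambda)\E V^* .
\end{equation}
So $p\le0$ for $\theta=-\Lambda^{-1/2}$. \emph{We fix $\theta$, with $|\theta|\le\Lambda^{-1/2}$, such that $p(\mu)=0$.}

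\begin{lemma}\label{ref}
Along a sequence $M\to\infty$ there are random flows, called reference flows, with root outside $Q^\circ_M$ and
\begin{gather*}
\Phi_{Q_M^\circ}\ge-o(M^3),\qquad\E\bad(Q_M)\le\delta M^3+o(M^3),\\
\E\sum_{Q_M}f_x\le C\delta\Lambda L^3M^3,\qquad\E\sum_{Q_M\setminus Q_M^\circ}f_x=o(M^3).
\end{gather*}
\end{lemma}

PROOF. Take flows satisfying (\ref{constraint}) with $\Phi\ge-o(M^3)$. By (\ref{free}) they have $\E\sum g\le C\sqrt\Lambda L^3M^3$. Use Lemma~\ref{blocks}(i) on the good blocks and $f\le g+\Lambda$ on the bad ones. This gives the third bound. Among the $\lfloor\sqrt M\rfloor$ outermost layers of blocks there is one with $\E\sum f=O(M^{5/2})$. Replace $Q_M$ by the cube which has this outer layer. The first bound follows from subadditivity and (\ref{triv}). \qed

We can now bound the free energy of a mostly dense region of arbitrary shape, with no error proportional to its volume.

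\begin{theorem}\label{bulk}
Let $\Omega$ be a finite nonempty union of blocks. Consider a random flow, rooted in the unbounded component of $\Omega^c$, which almost surely visits every block of $\partial\Omega$. If
\begin{equation}\label{fat}
\E\bad(\Omega)+60\|\partial\Omega\|\le\delta\|\Omega\|,
\end{equation}
then
\[
\Phi_\Omega\le C\E\sum_{x\in\partial\Omega}f_x+C\delta\Lambda L^3\|\partial\Omega\| .
\]
\end{theorem}

PROOF. Let $\Omega_i$ be the maximal linked subsets of $\Omega$. Let $a_i$ be the side, in blocks, of a smallest cube containing $\Omega_i\cup\partial\Omega_i$. Then $a_i\le\|\partial\Omega_i\|$.

Fix $i$, and repeat $\Omega_i$ periodically with a period of $a_i$ blocks. Choose a block of $\partial\Omega_i$ with maximal second coordinate, and draw the line of blocks parallel to $e_1$ through each of its periodic images. These lines do not meet the copies of $\Omega_i$. We call \emph{seam} the union of the lines and of the copies of $\partial\Omega_i$. It has $b_i\le2\|\partial\Omega_i\|$ blocks per period.

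Shift the pattern by $z\in\{0,\dots,a_i-1\}^3$ blocks. We apply Lemma~\ref{glue} in $Q_M$ to the following sets. Each copy of $\Omega_i$ which lies in $Q^\circ$ together with its boundary carries an independent translate of the given flow. The part $U(z)$ of $Q^\circ$ outside the seam and outside all copies carries the reference flow. Thus $\Gamma$ consists of the outer layer and of the parts in $Q$ of the seam and of the unused copies.

Let us check the assumption on allowed steps. The lines, and the unused copies with their boundaries, are connected within $\Gamma$ to the outer layer. For a used copy, (\ref{timar}) says that its boundary has one connected piece in each component of its complement. The exterior piece meets a line. Given a bounded component, follow the arrows of the translated filament from a visited site of this component to the root. At its last exit from the component, this route steps from the boundary piece into the copy. It then runs by allowed steps to the boundary piece of another component. We repeat the argument with the last exit of the same route from that component, and eventually reach the exterior piece.

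Now average over $z$. Every block of $Q^\circ$ belongs to $U(z)$ for the same fraction $1-(\|\Omega_i\|+b_i)/a_i^3$ of the shifts. By (\ref{shearer}), the reference flow contributes at least $-o(M^3)$ to the average of $\Phi_{U(z)}$. The set $\partial U(z)$ lies in the seam and the outer layer, and a given block is in the seam for a fraction $b_i/a_i^3$ of the shifts. By Lemmas~\ref{glue} and~\ref{ref}, the glued flows satisfy on average
\begin{align*}
\Phi^{\rm glued}&\ge\frac{M^3}{a_i^3}\Big(\Phi_{\Omega_i}-C\E\sum_{\partial\Omega_i}f_x-C\delta\Lambda L^3b_i\Big)-o(M^3),\\
\E\bad(Q_M)&\le\delta M^3+\frac{M^3}{a_i^3}\big(\E\bad(\Omega_i)+b_i-\delta\|\Omega_i\|\big)+o(M^3).
\end{align*}

Finally choose $i$ at random, with probability proportional to $a_i^3$. A block belongs to at most $26$ of the $\partial\Omega_i$, so $\sum b_i\le52\|\partial\Omega\|$. By (\ref{fat}) the mixture over $i$ and $z$ satisfies (\ref{constraint}) for large $M$. Since $p(\mu)=0$, it has $\Phi\le o(M^3)$. By concavity, the sum over $i$ of the parentheses in the first line is not positive. It remains to use $\Phi_\Omega\le\sum\Phi_{\Omega_i}$. \qed

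\section{The surface term}

A large droplet contains a positive density of small holes, whose contribution is part of $\mu$. In the following Peierls argument we therefore cut out only those holes which are too large or too numerous.

\begin{theorem}\label{peierls}
For $\delta$, and then $\lambda$, small enough, one can associate with every flow of length $N$ a finite set $\Omega\subset\Z^3$ and a number $S\ge1$ such that:
\begin{enumerate}
\item[(i)] $\Omega$ has at most $C_\lambda S$ boundary edges, and $\sum_{x\notin\Omega}(n_x^2+h_x)\le C_\lambda S$;
\item[(ii)] $X$ visits at least nine tenths of the sites of $\Omega$, $\sum_\Omega n_x\le C_\lambda|\Omega|$, and $n_x^2+h_x\le C_\lambda\log N$ on $\Omega$;
\item[(iii)] summing over the filaments of length $N$ rooted at $0$,
\[
\sum_X\sup_u\,w(X,u)\,e^{cS(X,u)}\le C_\lambda N .
\]
\end{enumerate}
\end{theorem}

PROOF. Root the filament at its first visit to its lexicographically smallest site, and translate this site to $0$. This map is at most $N$ to one. It is enough to treat filaments rooted in this way, with one arbitrary velocity for each, and to prove (iii) without the factor $N$. We shall choose in turn a small $\eta$, a large integer $j_0$, then $\delta$, a large $\gamma$, and finally $\lambda$. The constants $C'$ may depend on $j_0$, and $C''$ on $j_0$, $\delta$ and $\gamma$. Distances between blocks are measured in blocks.

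\emph{Defects.} A defect is a maximal linked subset $K$ of the set of blocks within distance $j_0$ of a bad block. Unvisited blocks are bad, so exactly one defect $K_0$ is infinite, and it contains the root. The \emph{size} of $K$ is $s(K)=\lceil L^{-1}\sum_Kg_x\rceil$.

Let $\hat K$ be the set of visited blocks in $K\cup\partial K$. The blocks of $\partial K$, and those of $K$ which touch them, are good, hence visited. When the filament leaves $K$, it returns through the same connected piece of $\partial K$, by (\ref{timar}). So $\hat K$ is connected.

We also have $\|\hat K\|\le C's(K)$. Indeed, every good block of $\hat K$ is within distance $j_0+1$ of a good block touching a bad block of $K$, to which Lemma~\ref{blocks}(ii) applies. For a visited bad block $B\subset K$, the filament visits at least $L$ sites of $3B\subset K$, unless it lies entirely in $3B$.

The defect and its bad blocks are determined by $\hat K$, once we mark the blocks of $\hat K$ which are good and those which lie in $\partial K$. So there are at most $e^{C's}$ possibilities for a defect of size $s$ with a given block in $\hat K$. A finite defect of size $s$ has at most $\|\partial K\|^3\le C's^3$ blocks.

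\emph{Selection.} First select $K_0$. At each stage let $A$ be the complement of the selected defects. If for some $s$ the number $k$ of unselected defects of size $s$ is positive and at least $\|A\|e^{-\gamma s}$, take the least such $s$ and select all of them. Repeat until this is no longer possible.

Given the previous stages and $(s,k)$, a stage has at most
\[
\binom{\|A\|}{k}e^{C'sk}\le e^{(\gamma+C'+1)sk}
\]
outcomes. Hence the number of selections with total size at most $m$ is at most $e^{C''m}$. For the final set $A$ and $\gamma$ large enough,
\begin{equation}\label{unsel}
\sum_{K\subset A}\big(\|K\|+s(K)\big)\le\|A\|\sum_{s\ge1}C's^3e^{-\gamma s}\le\frac\delta2\|A\|,
\end{equation}
and every unselected defect has $s(K)\le\log\|A\|$.

\emph{The set $\Omega$.} Let $\mathcal L_j$ be the set of blocks at distance $j$ from the bad blocks of the selected defects, and $E_j$ the sum of $g$ over $\mathcal L_0\cup\dots\cup\mathcal L_j$. For $1\le j\le j_0$ the blocks of $\mathcal L_j$ are good. By Lemma~\ref{blocks},
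\begin{equation}\label{layers}
E_j-E_{j-1}\le\Lambda L^3\|\mathcal L_j\|\le(2j+1)^3\Lambda L^3\|\mathcal L_1\|\le Cj^3E_2 .
\end{equation}
This excludes exponential growth. So, if $j_0$ is large in terms of $\eta$, there is a least $j\in[3,j_0]$ with $E_j\le(1+\eta)E_{j-1}$.

Let $\Omega'=\bigcup_{i>j}\mathcal L_i$. It contains $A$, and $\partial\Omega'\subset\mathcal L_j$. We put $\Omega=\Omega'$ if $120\|\partial\Omega'\|\le\delta\|\Omega'\|$, and $\Omega=\emptyset$ otherwise. In both cases
\[
S\equiv\sum_{x\notin\Omega}g_x .
\]
By (\ref{layers}), $\Lambda L^3\|\partial\Omega\|\le C'S$, which gives (i). By (\ref{unsel}), $\bad(\Omega)\le\delta\|\Omega\|/2$. Thus nine tenths of $\Omega$ are visited, and in particular $\|A\|\le CN$. The rest of (ii) follows from the bounds on the unselected defects, since $g\le C_\lambda$ on good blocks.

In both cases there are at most $C''S/(\Lambda L^3)$ good blocks outside $\Omega$. With Lemma~\ref{blocks}(iii), this shows that at most $C''S/\Lambda$ high sites lie outside $\Omega$.

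\emph{The sum.} Fix $\Omega$ and an integer $k$, and consider any law on the filaments with this $\Omega$ and $k\le S<k+1$. If $\Omega$ is not empty, Theorem~\ref{bulk} applies. Indeed (\ref{fat}) holds, the blocks of $\partial\Omega$ are good, and the block of the root lies outside $\Omega$ and shares a face with an unvisited half-space. Lemma~\ref{blocks}(i) and the choice of $j$ give
\[
\Phi_\Omega\le(C\eta+C'\delta)\E S .
\]
We also have $\sum_{x\notin\Omega^+}g_x\ge S/2$. Theorem~\ref{apriori} now gives, also for empty $\Omega$,
\[
\Phi\le\Big(-c+C\eta+C'\delta+\frac{C''}{\sqrt\Lambda}+\frac{C'}L\Big)\E S+C .
\]
With the parameters chosen in the stated order, the total weight of these filaments is at most $Ce^{-ck/2}$.

A finite defect has $\sum_Kg\ge L$. Hence the selected defects have total size at most $1+2E_{j_0}/L\le1+C'S/L$. So at most $e^{C''(1+k/L)}$ sets $\Omega$ occur for a given $k$. For $L$ large we can sum over $\Omega$ and $k$, and (iii) follows. \qed

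From now on all constants may depend on $\beta$ and $\lambda$.

\begin{corollary}\label{upper}
For all even $N$ we have $W_N\le Ce^{-cN^{2/3}}$.
\end{corollary}

PROOF. By (i), (ii) and the isoperimetric inequality, $N\le C(|\Omega|+S)\le CS^{3/2}$. Now apply (iii). \qed

\subsection{Lower bound on the partition function}

Let $m_t$ be the mean of $\max_xn_x$ under $\PP_t$. By (\ref{crude}), $m_t\le C\sqrt t$. We adapt the concatenation of polygons, see \cite{MS}.

\begin{lemma}\label{concat}
$W_{s+t+2}\ge W_sW_t\exp\big(-C(\log(st)+m_s+m_t)\big)$.
\end{lemma}

PROOF. Let $x$ be the lexicographically largest site of a filament of length $s$. Translate one of length $t$ so that its smallest site is $x+e_1$. Join the two by crossing this edge once in each direction, and run through the second filament in either sense. Since $H$ is quadratic, the mean of the two resulting energies is the sum of the original energies. The sum $\sum n^2$ increases by $2n_x+2n_{x+e_1}+2$. Each filament is obtained at most $2st$ times. We conclude by Jensen's inequality. \qed

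\begin{theorem}\label{lower}
For all even $N$ we have $W_N\ge e^{-CN^{2/3}}$.
\end{theorem}

PROOF. Fix an integer $m$. Take a reference flow with $M$ very large and a randomly shifted grid of cubes of $m^3$ blocks. Choose at random one of these cubes $U\subset Q_M^\circ$. By subadditivity, (\ref{triv}) and Lemma~\ref{ref}, on average $\Phi_U\ge-1$, $\E\sum_{\partial U}f\le Cm^2$, and half of the blocks of $U$ are good.

Apply Lemma~\ref{glue} in the cube $U\cup\partial U$, translate, and mix over $U$. We get a random flow in a cube of $(m+2)^3$ blocks, of length $\tau$, with $\Phi\ge-Cm^2$ and $\E\tau\ge cm^3$. By (\ref{free}), $\E\sum n_x^2\le Cm^3$, hence $\E\tau^2\le Cm^6$. By the Paley--Zygmund and Markov inequalities, $cm^3\le\tau\le Cm^3$ with probability at least $c$.

On the other hand $\Phi\le\Ent(\tau)+\E\log W_\tau$, and $\log W_\tau$ is bounded above by Corollary~\ref{upper}. So there is a length $t\in[cm^3,Cm^3]$ with $W_t\ge e^{-Cm^2}$.

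For every large $N$ we thus find $t\in[cN,N-4]$ with $W_t\ge e^{-CN^{2/3}}$. Lemma~\ref{concat} gives $W_N\ge e^{-CN^{2/3}}W_{N-t-2}$. We iterate until the remaining length is bounded, and sum a geometric series. \qed

This proves Theorem~\ref{main}(a). With the minimizing velocity, Theorems~\ref{peierls}(iii) and~\ref{lower} give
\[
\PP_N(S\ge s)\le e^{CN^{2/3}-cs}.
\]
Part (b) now follows from (i) and (ii). These also give the improved bound
\begin{equation}\label{mt}
m_t\le Ct^{1/3}.
\end{equation}
We shall also need to shorten a filament. For this we use a simple version of Kesten's pattern argument, see \cite{MS}.

\begin{lemma}\label{shorten}
$W_{t-2}\ge cW_t/t$ for even $t\ge4$.
\end{lemma}

PROOF. A backtrack is a time $i$ with $X_{i+2}=X_i$. Deleting the first backtrack preserves $H$, decreases $\sum n^2$, and is at most $6t$ to one. It is therefore enough to show that, for large $t$, a backtrack exists with probability at least $1/2$.

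Let $X$ satisfy (\ref{crude}) and have no backtrack. At the times $i$ of an arbitrary set $I\subset\{0,\dots,t-1\}$ insert a step $e_1$ followed by a step $-e_1$. The result determines $X$, by cancelling backtracks, and then $I$. The vorticity does not change. The sum $\sum n^2$ increases by at most $\sum_{i\in I}v_i$, where $v_i=C\sum_{|y-X_i|\le1}n_y$.

By (\ref{crude}), $\sum_iv_i\le Ct$. Summing over $I$ thus multiplies the weight by at least $\prod_i(1+ce^{-\lambda v_i})\ge e^{ct}$. By Corollary~\ref{upper} the total weight of such $X$ is at most $Ce^{-ct}$. This is negligible with respect to $W_t$ by Theorem~\ref{lower}. \qed

\section{Upper bound on the diameter}

Part (b) of Theorem~\ref{main} does not exclude several droplets joined by strands of length $N^{2/3}$. To exclude them we enclose the largest droplets in boxes and keep them. Everything else is replaced by a single new droplet. Throughout this section $N$ is large and $\ell\equiv\log N$.

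\subsection{Cutting a filament}

A \emph{box} is a cube $z+[-r,r]^3$ with $z\in\Z^3$ and integer radius $10\le r\le N$. Given a flow, we subdivide its surface $\Sigma$ into closed rectangles, called tiles. We start from the six faces. A tile is \emph{heavy} if the sum of $n_x+h_x$ over its sites is at least $1/\ell$, and \emph{light} otherwise. A heavy tile with both sides at least $4$ is divided into four, by halving the sides as evenly as possible, and the procedure is repeated.

The \emph{core} of a light tile consists of its plaquettes which do not touch its boundary. The \emph{skeleton} is the set of edges of all the plaquettes of $\Sigma$ which belong to no core. It is connected, it contains every visited site of $\Sigma$, and
\begin{equation}\label{skel}
|\text{skeleton}|\le Cr+C\sum_{\text{heavy tiles}}\text{side},
\end{equation}
where the sum includes all generations. Put
\[
y(\Sigma)\equiv|\text{skeleton}|+\sum_{x\in\Sigma}(n_x^2+h_x).
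\]
This depends only on the values of $n_x$ and $h_x$ on $\Sigma$.

\begin{lemma}\label{cut}
Let $(X,u)$ be a flow of length $N$. Take $k\ge1$ boxes, at mutual distance at least $3$, whose surfaces $\Sigma_i$ are all visited, and assume $y\equiv\sum y(\Sigma_i)\le N$. Let $t$ be the sum of $n_x$ outside the boxes. Then there are flows $(X^i,u^i)$ of lengths $N_i$, $0\le i\le k$, such that:
\begin{enumerate}
\item[(i)] outside the boxes $(X^0,u^0)$ has the same $n_x$ and $h_x$ as $(X,u)$, it visits every $\Sigma_i$, and $N_0\le N+Cy$;
\item[(ii)] for $i\ge1$, $X^i$ lies in the $i$-th box, and $N-t-y\le\sum_{i\ge1}N_i\le N+Cy$;
\item[(iii)] $w(X,u)\le e^{C\ell y}\prod_{i=0}^kw(X^i,u^i)$;
\item[(iv)] given the boxes, $\lceil y\rceil$ and $X^0,\dots,X^k$, there are at most $e^{C\ell y}$ possibilities for $X$.
\end{enumerate}
\end{lemma}

PROOF. \emph{The velocities.} Consider the shell of cells of the $i$-th box which touch $\Sigma_i$. We lift the phase of $u$ to a bounded real function $\psi$ on this shell.

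The cells behind a core form a planar grid whose sides differ by at most one. The circulation of $u$ around each square of this grid is zero, since a light tile is not visited. So we can choose $\psi$ there with $d\psi=u$, and with one value in $[0,1)$. The energy of $\psi$ on the grid is at most $C/\ell$, and effective resistances in the grid are at most $C\ell$. Hence $|\psi|\le C$. By the Cauchy--Schwarz inequality, $\sum|d\psi|$ over the grid is at most $C$ times its side.

On the remaining cells of the shell take $\psi\in[0,1)$. The sum of $|d\psi|$ over adjacent cells of the shell is then at most $Cy(\Sigma_i)$.

By the trace theorem \cite{Ga}, a function on the surface of a cube extends to either side with Dirichlet energy bounded by a constant times its squared $H^{1/2}$ seminorm. The constant is scale invariant. After interpolation on the shell and averaging over unit cubes, this gives an extension of $\psi$ to the exterior cells with
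\[
\sum|d\psi|^2\le C\sum_{z\ne z'\text{ in the shell}}\frac{|\psi(z)-\psi(z')|^2}{|z-z'|^3}\le C\ell\,y(\Sigma_i).
\]
For the second inequality, we drop the square, since $\psi$ is bounded. On a patch of side $s$ the $L^1$ Poincar\'e inequality gives $\sum_{z,z'}|\psi(z)-\psi(z')|\le Cs^3\sum|d\psi|$. So each dyadic range of $|z-z'|$ contributes at most $Cy(\Sigma_i)$.

Set $u^i=u$ between two cells of the box, and $u^i=d\psi$ on all other plaquettes. Then $\rot u^i$ is integer valued. It equals $\xi$ on the edges of the box which do not lie in $\Sigma_i$, and vanishes outside the box. On $\Sigma_i$ it is supported by the skeleton, and it is at most $C(1+\sqrt{h_x})$ on an edge at $x$.

We construct $u^0$ in the same way from the exterior shells, keeping $u$ between exterior cells and extending $\psi$ into each box. The total energy of $u^0,\dots,u^k$ exceeds that of $u$ by at most $C\ell y$.

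\emph{The filaments.} Cut $X$ at its visits to the surfaces. We get at most $y$ arcs, each of which is a step in a surface, an interior arc, or an exterior arc. For $i\ge1$ take the interior arcs of the $i$-th box. Add both orientations of every edge of its skeleton, and $|\rot u^i|$ further steps along that edge in the appropriate direction. The resulting directed multigraph is connected and has net current $\rot u^i$. So it has an Euler circuit which runs through each arc in one piece. This is $X^i$. The exterior arcs and all the skeletons give $X^0$ in the same way.

Off the surfaces the numbers of visits are unchanged. On the surfaces the sum of their squares is at most $Cy$. This proves (i)--(iii). To recover $X$, we list its arcs and give the position of its root. Each arc is a surface step or is specified by an index $i$ and a starting time in $X^i$. This proves (iv). \qed

\subsection{End of the proof of Theorem \ref{main}}

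Let $D=\ell^{60}N^{1/3}$ and $r_0=\lceil\ell^5N^{1/3}\rceil$. Consider a filament which satisfies (\ref{crude}) and has $\diam X>D$, with its minimizing velocity. Fix a partition of $\Z^3$ into cubes $\Delta$ of side $r_0$.

\emph{Choice of the boxes.} We construct families $\mathcal F_j$ of boxes at mutual distance greater than $3r_0$, for $j\le\ell^8$, starting from the empty family. To pass from $\mathcal F_j$ to $\mathcal F_{j+1}$, increase all radii by $r_0$. Add a box of radius $r_0$ containing the cube $\Delta$ with the most visits outside $\mathcal F_j$. Then, as long as two boxes are within distance $3r_0$, replace them by one box containing both, of radius at most the sum of their radii plus $2r_0$.

There are at most $\ell^8$ boxes, each containing a visited site. The sum of their radii, even after a further increase by $r_0$, is at most $r\equiv C\ell^{21}N^{1/3}$. Since $r\ll D$, the number $t_j$ of visits outside $\mathcal F_j$ stays positive. As $t_1\le N$, there is $j\ge1$ with $t_j-t_{j+1}\le\ell^{-6}t_j$. We fix it.

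For $1\le s\le r_0$, let $y(s)$ be the sum of $y(\Sigma)$ over the boxes of $\mathcal F_j$ with radii increased by $s$. Put $T(s)=1+\sum_{s<s'\le r_0}y(s')$. By (\ref{crude}), $T(0)\le N\ell^C$, while $T(r_0)=1$. So for some $s\ge1$ we have $T(s-1)/T(s)\le1+C\ell/r_0$, that is
\begin{equation}\label{ychoice}
y\equiv y(s)\le C\ell\,T(s)/r_0 .
\end{equation}
In particular $y\le N^{2/3}\ell^C$. We apply Lemma~\ref{cut} to these $k$ boxes. Then $N_0\le2N$, and each cube $\Delta$ contains at most $2\ell^{-6}t$ of the $t$ visits outside the boxes.

\emph{The exterior filament.} Let $\Omega$ and $S$ be given by Theorem~\ref{peierls} for the flow $(X^0,u^0)$. We claim that
\begin{equation}\label{gain}
S\ge c\max\big(D,\ \ell t^{2/3},\ \ell^3y\big).
\end{equation}

The diameter of $X^0$ is at least $D/2$. Each coordinate plane it meets contains a visited site outside $\Omega$ or a boundary edge of $\Omega$. Hence $S\ge cD$.

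If half of the $t$ visits are outside $\Omega$, then $t\le CS$, and the second bound follows from the first. Otherwise let $t_\Delta$ be the number of these visits in $\Omega\cap\Delta$, so that $t_\Delta\le C\ell|\Omega\cap\Delta|$. Since $|\Omega|\le CN\le r_0^3/2$, the isoperimetric inequality in each cube gives
\[
S\ge c\sum_\Delta|\Omega\cap\Delta|^{2/3}\ge c\ell^{-2/3}\sum_\Delta t_\Delta^{2/3}\ge c\ell^{-2/3}\frac t{(\ell^{-6}t)^{1/3}}\ge c\ell t^{2/3}.
\]

For the third bound, let $\Sigma$ be one of the surfaces counted in $T(s)$. It lies outside the boxes, where the two flows have the same $n_x$ and $h_x$. Let $z(\Sigma)$ be the number of boundary edges of $\Omega$ in $\Sigma$ plus $\sum_{\Sigma\setminus\Omega}(n_x^2+h_x)$. A heavy tile lies in $\Omega$, or contains a boundary edge of $\Omega$, or is disjoint from $\Omega$. So a generation of tiles with side of order $b$ has at most
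\[
C\min\big(r^2/b^2,\ |\Omega\cap\Sigma|/b^2+\ell z(\Sigma)\big)
\]
heavy ones. We use the first bound for $b>N^{1/3}$ and the second otherwise. By (\ref{skel}) and Theorem~\ref{peierls}(ii),
\[
y(\Sigma)\le C\big(r^2N^{-1/3}+\ell|\Omega\cap\Sigma|+\ell N^{1/3}z(\Sigma)\big).
\]
There are at most $kr_0$ such surfaces and they are disjoint, so $\sum z(\Sigma)\le CS$. Also $|\Omega|\le CN^{1/3}|\Omega|^{2/3}\le CN^{1/3}S$. From (\ref{ychoice}) we obtain
\[
y\le C\ell kr^2N^{-1/3}+C\ell^{-3}S\le C\ell^{51}N^{1/3}+C\ell^{-3}S\le C\ell^{-3}S .
\]
This proves (\ref{gain}).

\emph{Summation.} Group the filaments according to the boxes and to $t$, $\lceil y\rceil$, $N_0,\dots,N_k$. There are at most $e^{C\ell^9}$ groups. In one group let $S_*=\max(D,\ell t^{2/3},\ell^3\lceil y\rceil)$. There are at most $N^C$ positions for the root of each $X^i$, and $k\le y$. By Lemma~\ref{cut}, (\ref{gain}) and Theorem~\ref{peierls}(iii), the weight of the group is at most
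\[
e^{C\ell y-cS_*}\prod_{i=1}^kW_{N_i}.
\]

Let $N'=\max(2,N-\sum_{i\ge1}N_i-2k)$, so that $N'\le t+y+2$. Concatenate the lengths $N_1,\dots,N_k,N'$ by Lemma~\ref{concat} and (\ref{mt}). The resulting length lies between $N$ and $N+Cy$, and we reduce it to $N$ by Lemma~\ref{shorten}. With Theorem~\ref{lower} for $W_{N'}$ we get
\[
W_N\ge\exp\big(-C(kN^{1/3}+\ell y+t^{2/3})\big)\prod_{i=1}^kW_{N_i}.
\]
All these losses are $o(S_*)$. Each group has therefore probability at most $e^{-cD}$, and
\[
\PP_N(\diam X>D)\le e^{-N}+e^{C\ell^9-cD}.
\]
This gives (c), and the proof of Theorem~\ref{main} is complete. \qed

\section{Further comments}

\paragraph{Strict self-avoidance.}
Chorin's computations concern strictly self-avoiding walks, which correspond to $\lambda=\infty$. Theorem~\ref{main} does not cover this case. Our proof needs a large density $\rho$, so that the cost $\log\rho$ per site of an interface dominates the errors of order $\sqrt{\log\rho}$. The threshold $\lambda_0$ depends on $\beta$, and we do not know whether collapse persists for fixed $\lambda$ and arbitrarily small $\beta>0$. The regimes $\beta=0$ and $\beta<0$ are not treated here.

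\paragraph{Shape of the droplet.}
The exponent $60$ has not been optimized, and we expect that no logarithm is needed. It is natural to conjecture that $N^{-1/3}\Omega$ converges, up to translations, to a Wulff shape. This would require the existence of a surface tension in each direction, while we obtain only the order of the surface term.

\paragraph{Brownian filaments.}
The continuous analogue of our model is the ensemble of \cite{FG} for a Brownian bridge, multiplied by the exponential of a small negative multiple of the regularized intersection local time. We expect the same exponent. The cost $\log n$ should be replaced by a concave function of the density which depends on the cross section. The gluing of Section 5 uses the integrality of the lattice vorticity, and would need a substitute.

\end{document}
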